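\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The critical exponent for explosion of some space-time fractional stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation
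$$\partial_t^\beta u_t(x)=-(-\Delta)^{\alpha/2}u_t(x)+u_t(x)^\gamma\,\dot F(t,x),\qquad x\in\R^d,$$
where $\alpha\in(0,2]$, $\beta\in(0,1]$ and $\gamma\ge1$. The Gaussian noise $\dot F$ is white in time. In space it is white, or has covariance $|x-y|^{-a}$. We prove that a solution with nonnegative integrable initial data explodes with positive probability if and only if
$$\gamma>1+\frac{\alpha(2\beta-1)-a\beta}{2\alpha(1-\beta)+2d\beta},$$
where $a=d$ for white noise. For the heat equation with white noise this is the threshold $3/2$ of Mueller and Salins. For the heat equation with colored noise, it shows that the known non-explosion exponent $1+(2-a)/(2d)$ is sharp in every dimension. We also find the threshold for stochastic Volterra equations with fractional kernel.
\end{abstract}

\section{Introduction and main results.}
\subsection{Background material.}

A one-dimensional diffusion without drift never explodes, however fast its coefficient grows. The stochastic heat equation is different. For
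$$\partial_tu=\partial_x^2u+u^\gamma\dot W$$
on a bounded interval, with space-time white noise, Mueller \cite{M91} proved that solutions are global when $\gamma<3/2$. Mueller and Sowers \cite{MS} found explosion for large $\gamma$, and Mueller \cite{M00} extended this to every $\gamma>3/2$. The case $\gamma=3/2$ was settled by Salins \cite{Sal}, who showed that there is no explosion. Krylov \cite{Kr} gave an analytic approach to the subcritical case, and Bezdek \cite{Bez} studied the fractional Laplacian on the circle.

In higher dimensions the noise must be colored in space. Non-explosion results go back to \cite{CH}, among others. The strongest that we know is due to Salins and Zhang \cite{SZ}. For the Laplacian and the covariance $|x-y|^{-a}$ it covers $\gamma\le1+(2-a)/(2d)$. Whether solutions explode above this exponent has, to our knowledge, remained open. The proof in \cite{M00} cuts the solution into pieces driven by independent noises, and long-range correlations obstruct this. The obstruction is real: if the noise is constant in space, comparison with a one-dimensional diffusion rules out explosion for every $\gamma$.

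Less is known for equations with memory. The blow-up results of \cite{AMN} for time-fractional equations, like those of \cite{FLN} for the usual derivative, show that a \emph{moment} becomes infinite. This happens for every $\gamma>1$ and says nothing about the paths. For stochastic Volterra equations, a test for explosion with nonsingular kernels is given in \cite{BP}.

We treat these questions together through the equation
\begin{equation}\label{spde}
\partial_t^\beta u_t(x)=Lu_t(x)+\sigma(u_t(x))\dot F(t,x),\qquad t>0,\ x\in\R^d .
\end{equation}
Here $L=-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2]$. The operator $\partial_t^\beta$ is the Caputo derivative if $\beta\in(0,1)$ and the usual derivative if $\beta=1$. The linear case of \eqref{spde} is studied in \cite{CHHH,CGS}. The noise is centered Gaussian with
$$\E[\dot F(t,x)\dot F(s,y)]=\delta_0(t-s)f(x-y).$$
Either $f(x)=|x|^{-a}$ with $0<a<d$, or $f=\delta_0$, in which case we put $a:=d$. Set
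\begin{equation}\label{exponents}
\theta:=2-\frac1\beta-\frac a\alpha,\qquad
\omega:=\frac d\alpha+\frac1\beta-1,\qquad
\gamma_c:=1+\frac{\theta}{2\omega}.
\end{equation}
We always assume $\theta>0$. This is Dalang's condition for \eqref{spde}, and it forces $\beta>1/2$.

Here is a heuristic for $\gamma_c$. Consider a peak of height $h$, duration $s^{1/\beta}$ and width $s^{1/\alpha}$. When $\sigma(u)=u^\gamma$, the noise changes this peak appreciably if $h^{2\gamma-2}s^\theta\approx1$. The peak uses an amount $hs^\omega$ of a mass that is conserved on average. This amount tends to zero with $s$ exactly when $\gamma>\gamma_c$. In that case a fixed mass can supply more and more peaks as the scale decreases.

Foondun and Nane \cite{FN} proved moment bounds with Lipschitz coefficients. They compensate for the missing semigroup property by subordination, and they obtain lower bounds by localising to space-time regions of the natural shape. We use subordination to study paths instead of moments, and our boxes in Section 4 have a similar shape.

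Let $X$ be the stable process generated by $L$. Let $D$ be an independent subordinator with $\E e^{-\lambda D_s}=e^{-s\lambda^\beta}$, so that $D_s=s$ when $\beta=1$. Let $E_t$ be the first passage time of $D$ above $t$, and let $P_s$ be the law of $(D_s,X_s)$. Write $G(t,x)$ for the density of $\int_0^\infty P_s\,\d s$, and put $(\sG u_0)_t(x):=\E u_0(x+X_{E_t})$. The mild form of \eqref{spde} is
\begin{equation}\label{mild}
u=\sG u_0+G\circledast\sigma(u),\qquad
(G\circledast h)_t(x):=\int_0^t\!\int_{\R^d}G(t-s,x-y)h_s(y)F(\d s\,\d y),
\end{equation}
with the integral understood as in \cite{Walsh,Dalang}.

The results are stated below. Section 2 contains the kernel estimates and the construction of the solution. Non-explosion is proved in Section 3 and explosion in Section 4. Section 5 deals with Volterra equations. The letters $c$ and $C$ denote positive constants that may change between occurrences. We write $(g,h)=\int gh\,\d x$ and
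$$\langle g,h\rangle_f=\iint g(x)h(y)f(x-y)\,\d x\,\d y,\qquad \|h\|_f^2=\langle h,h\rangle_f .$$

\subsection{Statement of main results.}

\begin{assumption}\label{basic}\leavevmode
\begin{itemize}
\item The initial function $u_0$ is non-random, nonnegative, continuous and integrable. It vanishes at infinity and is not identically zero.
\item The function $\sigma:[0,\infty)\to[0,\infty)$ is locally Lipschitz and $\sigma(0)=0$.
\end{itemize}
\end{assumption}

Let $u^n$ solve \eqref{mild} with coefficient $\sigma_n(u):=\sigma((u\vee0)\wedge n)$, and put $\zeta_n:=\inf\{t:\|u^n_t\|_\infty\ge n\}$. We show in Section 2 that $u^n$ is continuous and nonnegative, and that $u^{n+1}=u^n$ on $[0,\zeta_n]$.

\begin{definition}
The \emph{explosion time} is $\zeta:=\lim_n\zeta_n$. The \emph{solution} $u$ is the field on $[0,\zeta)\times\R^d$ that agrees with $u^n$ up to time $\zeta_n$.
\end{definition}

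The first theorem includes the critical exponent itself.

\begin{theorem}\label{global}
Suppose that Assumption \ref{basic} holds and that
$$\limsup_{u\to\infty}\sigma(u)/u^{\gamma_c}<\infty .$$
Then $\zeta=\infty$ almost surely.
\end{theorem}

The second theorem is our main result.

\begin{theorem}\label{explode}
Suppose that Assumption \ref{basic} holds, that $\sigma>0$ on $(0,\infty)$, and that
$$\liminf_{u\to\infty}\sigma(u)/u^{\gamma}>0\quad\text{for some }\gamma>\gamma_c .$$
Then $\P(\zeta\le T)>0$ for every $T>0$.
\end{theorem}

\begin{remark}
For $\sigma(u)=u^\gamma$ with $\gamma\ge1$, the two theorems say that explosion occurs if and only if $\gamma>\gamma_c$. When $\beta=1$ we have $\gamma_c=1+(\alpha-a)/(2d)$. For $\beta=1$ and $\alpha=2$, Theorem \ref{global} is a whole-space version of \cite{Sal,SZ}, with a different proof. If in addition the noise is white, Theorem \ref{explode} is a version of \cite{M00}. As far as we know, Theorem \ref{explode} is new for colored noise, already for the heat equation, and both theorems are new for $\beta<1$.
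\end{remark}

\begin{remark}
When $\alpha=2$, the proof of Theorem \ref{explode} is local in space. It uses only that $u$ is continuous and nonnegative, and that it satisfies the weak form \eqref{weak} in a ball where $u_0\not\equiv0$. In the colored case the covariance only has to be comparable to $|x-y|^{-a}$ in that ball. So the conclusion also holds on bounded domains with Dirichlet, Neumann or periodic conditions. In particular, the exponent of \cite{SZ} for the Laplacian with Riesz noise cannot be raised.
\end{remark}

Removing the space variable gives the equation
\begin{equation}\label{volterra}
v_t=v_0+\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}\sigma(v_s)\,\d B_s,\qquad \tfrac12<\beta<1,\quad v_0>0,
\end{equation}
where $B$ is a Brownian motion. Equations of this type are used to model rough volatility.

\begin{theorem}\label{thm-volterra}
Let $\sigma$ be as in Assumption \ref{basic}. Theorems \ref{global} and \ref{explode} hold for \eqref{volterra} with $\gamma_c=1/(2-2\beta)$.
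\end{theorem}

For example, the solution with $\sigma(v)=v^{3/2}$ explodes exactly when the Hurst index $\beta-\frac12$ is less than $\frac16$.

\begin{remark}
We do not decide the case of coefficients such as $u^{\gamma_c}\log(2+u)$. We also make no claim about the equation of \cite{FN} with $\beta<1$, in which a fractional integral acts on the noise. Our proofs depend on the nonnegativity of the solution.
\end{remark}

From \cite{M91,M00,Sal} we take the use of the mass martingale and the picture of peaks as a branching population. The new point in Theorem \ref{explode} is that the solution is never cut into pieces. Subordination attaches a measure on space-time to the past of $u$, and we test this measure on disjoint boxes. The resulting martingales are only weakly correlated. A covering argument then selects the scale of the next generation. The proof needs no comparison between solutions, and no quantitative regularity estimate.

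\section{Preliminaries.}

Let $p_s$ be the density of $X_s$. For $j\in\mathbb Z$, let $G_j$ be the density of $\int_{2^j}^{2^{j+1}}P_s\,\d s$, and let $k_j(t):=\int G_j(t,x)\,\d x$. Thus $G=\sum_jG_j$. Since $p_s$ is radially decreasing, scaling gives $p_s\le2^{d/\alpha}p_{2^{j+1}}$ for $2^j\le s\le2^{j+1}$. When $\beta<1$, the density of $D_1$ is at most $C(1+t)^{-1-\beta}$. When $\beta=1$, we have $k_j=\1_{[2^j,2^{j+1}]}$. In both cases
\begin{equation}\label{blocks}
\begin{gathered}
G_j(t,x)\le Ck_j(t)p_{2^{j+1}}(x)\le C2^{-j\omega},\\
k_j(t)\le \frac{C2^{j(1-1/\beta)}}{(1+2^{-j/\beta}t)^{1+\beta}},\qquad
\int_0^\infty e^{-bt}k_j(t)\,\d t\le2^je^{-2^jb^\beta}.
\end{gathered}
\end{equation}

Functions of $(t,x)$ are extended by zero to $t<0$ in convolutions. For such a function $h$, put
$$V[h](t,x):=\int_0^t\big\|G(t-s,x-\cdot)|h_s|\big\|_f^2\,\d s,\qquad
\sE[h]:=\int_0^\infty\big\||h_s|\big\|_f^2\,\d s .$$
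Define $V_j[h]$ in the same way with $G_j$ in place of $G$. Minkowski's inequality gives $V[h]^{1/2}\le\sum_jV_j[h]^{1/2}$. For predictable $h$ and $q\ge2$, Burkholder's inequality gives
\begin{equation}\label{bdg}
\E|(G\circledast h)_t(x)|^q\le C_q\,\E V[h](t,x)^{q/2}.
\end{equation}

\begin{lemma}\label{two-bounds}
With $*$ denoting space-time convolution,
$$V_j[h]\le C2^{-ja/\alpha}\,(k_j^2\otimes p_{2^{j+1}})*h^2
\qquad\text{and}\qquad V_j[h]\le C2^{-2j\omega}\sE[h].$$
\end{lemma}

\begin{proof}
By scaling, $\sup(p_s*f)=Cs^{-a/\alpha}$. Together with $2|h(y)h(z)|\le h(y)^2+h(z)^2$, this gives
$$\big\|p_s(x-\cdot)|h|\big\|_f^2\le Cs^{-a/\alpha}(p_s*h^2)(x).$$
The first bound follows from this and \eqref{blocks}. The second follows from $G_j\le C2^{-j\omega}$ and $f\ge0$.
\end{proof}

For $b>0$, write $\|h\|_{q,b}^q:=\E\iint e^{-qbt}|h|^q\,\d x\,\d t$.

\begin{lemma}\label{convolution}
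Let $h$ be predictable.
\begin{enumerate}
\item[(a)] For $q\ge2$, we have $\|G\circledast h\|_{q,b}\le C_qb^{-\beta\theta/2}\|h\|_{q,b}$.
\item[(b)] Let $q>4(\omega+1)/\theta$ and $\E\int_0^T\!\int|h|^q<\infty$. Then $G\circledast h$ has a version in $C([0,T];C_0(\R^d))$, and
$$\E\sup_{t\le T}\|(G\circledast h)_t\|_\infty^q\le C_{q,T}\,\E\int_0^T\!\!\int|h|^q\,\d x\,\d t .$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{blocks}, $\int e^{-2bt}k_j^2\,\d t\le C2^{j(2-1/\beta)}e^{-2^jb^\beta}$. Lemma \ref{two-bounds} and Young's inequality then give
\begin{equation}\label{young}
\|e^{-bt}V_j[h]^{1/2}\|_{L^q}\le C2^{j\theta/2}e^{-2^{j-1}b^\beta}\|e^{-bt}h\|_{L^q}.
\end{equation}
Summing over $j$ and using \eqref{bdg} proves (a).

For (b) we use the factorisation method of \cite{DKZ} in the variable $s$. We may assume that $h$ vanishes after time $T$. Let $G^{(r)}$ be the density of $\Gamma(r)^{-1}\int_0^\infty s^{r-1}P_s\,\d s$. Then
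$$G^{(r)}\le C\sum_j2^{j(r-1)}G_j,\qquad G=G^{(r)}*G^{(1-r)},$$
the latter because $(P_s)$ is a convolution semigroup. Take $r=\theta/4$ and put $Y=G^{(1-r)}\circledast h$. By \eqref{young}, $\|Y\|_{q,1}\le C\|h\|_{q,1}$. If $q'$ is conjugate to $q$, then \eqref{blocks} gives
$$\|e^{-t}G^{(r)}\|_{L^{q'}}\le C\sum_j2^{j(r-1)}2^{-j\omega/q}\big(2^je^{-2^j}\big)^{1/q'}.$$
This is finite because $r>(\omega+1)/q$. The stochastic Fubini theorem gives $e^{-t}(G\circledast h)=(e^{-t}G^{(r)})*(e^{-t}Y)$. A convolution of functions in $L^{q'}$ and $L^q$ belongs to $C_0(\R^{1+d})$, and H\"older's inequality bounds its supremum.
\end{proof}

We have $\|(\sG u_0)_t\|_{L^q}\le\|u_0\|_{L^q}$, and $t\mapsto(\sG u_0)_t$ is continuous in $C_0(\R^d)$. By part (a), the Picard iterates for \eqref{mild} with coefficient $\sigma_n$ converge in $\|\cdot\|_{q,b}$ for every $q\ge2$, once $b$ is large. This defines $u^n$ uniquely. By part (b), $u^n$ is continuous with values in $C_0(\R^d)$. Applying (a) to $u^{n+1}-u^n$, stopped when either sup-norm reaches $n$, shows that $u^{n+1}=u^n$ on $[0,\zeta_n]$.

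A tilde will denote the Laplace transform in $t$ combined with the Fourier transform in $x$. Since $\tilde G=(\lambda^\beta+|\xi|^\alpha)^{-1}$, we have, for large $\operatorname{Re}\lambda$,
\begin{equation}\label{transform}
(\lambda^\beta+|\xi|^\alpha)\,\tilde u^n(\lambda,\xi)=\lambda^{\beta-1}\hat u_0(\xi)+\iint e^{-\lambda s-i\xi\cdot x}\sigma_n(u^n_s(x))F(\d s\,\d x).
\end{equation}

We next need nonnegativity. For the heat equation this is classical \cite{Msupp,Shiga}, and for Volterra equations see \cite{ALP}. We include a proof that covers our setting.

\begin{proposition}\label{positive}
Almost surely $u^n\ge0$. Consequently $\E\|u^n_t\|_{L^1}=\|u_0\|_{L^1}$.
\end{proposition}

\begin{proof}
We replace $(D,X)$ by a compound Poisson process with drift. Let $(D',X')$ be the value of $(D,X)$ at an independent exponential time of mean $\eps$, and let $\E'$ denote expectation over $(D',X')$. Let $F^\eps$ be $F$ with its spatial frequencies restricted to $|\eta|^\alpha\le1/\eps$. For each $x$, the process $F^\eps(\cdot,x)$ is a multiple of a Brownian motion. Put $v_t=u_0$ for $t\le0$, and solve
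\begin{align*}
\eps^{(1-\beta)/\beta}\,\d v_t(x)={}&\eps^{-1}\1_{\{\beta<1\}}\E'[v_{t-D'}(x)-v_t(x)]\,\d t\\
&+\eps^{-1}\E'[v_t(x-X')-v_t(x)]\,\d t+\sigma_n(v_t(x))F^\eps(\d t,x).
\end{align*}
This is an equation in $L^2(\R^d)$ with Lipschitz coefficients. It has a unique solution, whose second moment grows at most exponentially.

Apply It\^o's formula to $(v_t(x)^-)^2$. The noise terms vanish because $\sigma_n=0$ on $(-\infty,0]$. Hence $y(t):=\sup_{s\le t}\E\|v_s^-\|_{L^2}^2$ satisfies $y(t)\le C_\eps\int_0^ty(s)\,\d s$, and so $v\ge0$.

It remains to show that $v\to u^n$ as $\eps\to0$. Set
$$\Psi_\eps(\lambda):=\eps^{(1-\beta)/\beta}\lambda+\frac{\1_{\{\beta<1\}}\lambda^\beta}{1+\eps\lambda^\beta},\qquad
R_\eps(\lambda,\xi):=\Big(\Psi_\eps(\lambda)+\frac{|\xi|^\alpha}{1+\eps|\xi|^\alpha}\Big)^{-1}.$$
The function $R_\eps$ is the transform of the potential kernel of the approximating process. Let $S_\eps$ be stochastic convolution with that kernel against $F^\eps$. Taking transforms shows that
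$$v=J_\eps+S_\eps\sigma_n(v),\qquad \tilde J_\eps=\lambda^{-1}\Psi_\eps R_\eps\hat u_0 .$$

Let $\lambda=b+iy$. All summands of $1/R_\eps$ lie in the same closed quadrant. Considering the cases $|\lambda|^\beta\le1/\eps$ and $|\lambda|^\beta>1/\eps$, we find $|\Psi_\eps|\ge|\lambda|^\beta/2$. Therefore
\begin{equation}\label{resolvent}
|\Psi_\eps R_\eps|\le1,\qquad |R_\eps(\lambda,\xi)|\le C\big(|\lambda|^\beta+|\xi|^\alpha\wedge\eps^{-1}\big)^{-1}.
\end{equation}
The first bound and dominated convergence give $\|J_\eps-\sG u_0\|_{2,b}\to0$.

The spectral measure of $F$ is a multiple of $|\eta|^{a-d}\d\eta$. By Plancherel's theorem and the isometry for stochastic integrals,
$$\|S_\eps h-G\circledast h\|_{2,b}^2=C\int_0^\infty e^{-2bs}\,\E\int|\hat h_s(z)|^2\,\Theta_\eps(z)\,\d z\,\d s,$$
where
$$\Theta_\eps(z):=\iint\big|R_\eps(\lambda,z+\eta)\1_{\{|\eta|^\alpha\le1/\eps\}}-\tilde G(\lambda,z+\eta)\big|^2|\eta|^{a-d}\,\d\eta\,\d y .$$
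For $r\ge0$ we have $\int(|\lambda|^\beta+r)^{-2}\d y\le C(b^\beta+r)^{1/\beta-2}$. By rearrangement,
$$\int(b^\beta+|z+\eta|^\alpha)^{1/\beta-2}|\eta|^{a-d}\,\d\eta\le Cb^{-\beta\theta}\quad\text{for all }z .$$
The set $\{|\eta|^\alpha\le1/\eps\}$ has spectral measure $C\eps^{-a/\alpha}$. So \eqref{resolvent} gives $\Theta_\eps\le C(b^{-\beta\theta}+\eps^\theta)$. Moreover, for fixed $z$ and small $\eps$, we have $|R_\eps|\le C|\tilde G|$ at the points $(\lambda,z+\eta)$ with $|\eta|^\alpha\le1/\eps$. Thus $\Theta_\eps(z)\to0$ by dominated convergence.

It follows that $w\mapsto J_\eps+S_\eps\sigma_n(w)$ has Lipschitz constant at most $1/2$ in $\|\cdot\|_{2,b}$, for all $b\ge b_0$ and $\eps\le\eps_0$. By uniqueness, its fixed point is $v$. For a fixed large $b$,
$$\tfrac12\|v-u^n\|_{2,b}\le\|J_\eps-\sG u_0\|_{2,b}+\|S_\eps\sigma_n(u^n)-G\circledast\sigma_n(u^n)\|_{2,b}\longrightarrow0 .$$
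Hence $u^n\ge0$. The last assertion follows from $\E u^n=\sG u_0$.
\end{proof}

Let $I^{1-\beta}$ be the Riemann--Liouville integral, with $I^0$ the identity. For $\varphi\in C_c^\infty(\R^d)$ and $U_t:=(u_t,\varphi)$, we have the weak form
\begin{equation}\label{weak}
I^{1-\beta}(U-U_0)(t)=\int_0^t(u_s,L\varphi)\,\d s+\int_0^t\!\!\int\varphi\,\sigma(u_s)\,F(\d s\,\d x),\qquad t<\zeta .
\end{equation}
Indeed, for $u^n$ and $\sigma_n$ both sides are continuous in $t$, and by \eqref{transform} they have the same Laplace transform. So \eqref{weak} holds for $u^n$ at all times, and for $u$ before $\zeta$.

We end this section with the object that carries the memory. For $\beta<1$, let $\nu(r)=\beta r^{-1-\beta}/\Gamma(1-\beta)$ be the L\'evy density of $D$, with tail $\bar\nu(r)=r^{-\beta}/\Gamma(1-\beta)$. Put $u_r=u_0$ for $r<0$, and define
$$\Pi_t(\d s\,\d x):=\1_{\{s>t\}}\Big(\int_{-\infty}^tu_r(x)\nu(s-r)\,\d r\Big)\d s\,\d x .$$
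One may think of $\Pi_t$ as the mass that has jumped over time $t$, recorded where it lands. For $\beta=1$, put $\Pi_t(\d s\,\d x):=\delta_t(\d s)u_t(x)\,\d x$.

In both cases $\Pi_t$ is a nonnegative measure carried by $[t,\infty)\times\R^d$, and it is known at time $t$. For an interval $I$ and a cube $B$,
\begin{equation}\label{pi-bound}
\Pi_t(I\times B)\le C\,|I|^{1-\beta}|B|\,\sup_{r\le t}\|u_r\|_\infty .
\end{equation}
Let $\sA$ be the generator of $(D,X)$. It is $\partial_t+L$ when $\beta=1$, and otherwise
$$\sA\psi(t,x)=\int_0^\infty\big(\psi(t+r,x)-\psi(t,x)\big)\nu(r)\,\d r+L\psi(t,x).$$

\begin{lemma}\label{martingale}
Let $\psi(t,x)=g(t)\varphi(x)$, with $g$ and $\varphi$ smooth and compactly supported. For $t<\zeta$,
$$\Pi_t(\psi)=\Pi_0(\psi)+\int_0^t(u_s,\sA\psi(s,\cdot))\,\d s+\int_0^t\!\!\int\psi\,\sigma(u_s)\,F(\d s\,\d x).$$
\end{lemma}

\begin{proof}
For $\beta=1$ this is the product rule applied to \eqref{weak}. Let $\beta<1$. Integration by parts in $s$ gives
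$$\Pi_t(\psi)=U_0\int_t^\infty g\bar\nu\,\d s+g(t)I^{1-\beta}U(t)+\int_0^tU_r\int_t^\infty g'(s)\bar\nu(s-r)\,\d s\,\d r .$$
By Fubini's theorem, the last term equals
$$\int_0^tU_r\int_0^\infty\big(g(r+y)-g(r)\big)\nu(y)\,\d y\,\d r-\int_0^tg'(s)I^{1-\beta}U(s)\,\d s .$$
By \eqref{weak},
$$\d(I^{1-\beta}U)=U_0\bar\nu(t)\,\d t+(u_t,L\varphi)\,\d t+\int\varphi\,\sigma(u_t)F(\d t\,\d x).$$
Now apply the product rule to $g\,I^{1-\beta}U$. The terms containing $U_0g\bar\nu$ cancel, and so do those containing $g'I^{1-\beta}U$.
\end{proof}

\section{Proofs for the non-explosive case.}

Nonnegativity makes the quantity $\sE[\sigma(u)]$ finite up to the explosion time. We will see that this quantity controls the equation when $\sigma$ grows like $u^{\gamma_c}$.

\begin{lemma}\label{energy}
For every $T>0$, we have $\int_0^{\zeta\wedge T}\|\sigma(u_s)\|_f^2\,\d s<\infty$ almost surely.
\end{lemma}

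\begin{proof}
Let $\varphi\in C_c^\infty(\R^d)$ be radially decreasing, with $0\le\varphi\le1$ and $\varphi(0)=1$. Apply \eqref{weak} to $u^n$ and $\varphi_R=\varphi(\cdot/R)$, and call the stochastic integral $N^R$. Since $u^n\ge0$, we have $N^R_t\ge-b-e_R$ on $[0,T]$, where
$$b:=\frac{T^{1-\beta}\|u_0\|_{L^1}}{\Gamma(2-\beta)},\qquad e_R:=CR^{-\alpha}\int_0^T\|u^n_s\|_{L^1}\,\d s .$$
By Proposition \ref{positive}, $\E e_R\to0$ as $R\to\infty$. Writing $N^R$ as a time change of a Brownian motion $B$, we get
$$\P(\langle N^R\rangle_T>y)\le\P(e_R>1)+\P\Big(\min_{[0,y]}B\ge-b-1\Big)\le o(1)+\frac{b+1}{\sqrt y}.$$
Since $\sigma_n\ge0$ and $f\ge0$, the bracket $\langle N^R\rangle_T$ increases to $\int_0^T\|\sigma_n(u^n_s)\|_f^2\,\d s$. Hence
$$\P\Big(\int_0^{\zeta_n\wedge T}\|\sigma(u_s)\|_f^2\,\d s>y\Big)\le\frac{b+1}{\sqrt y}.$$
Let $n\to\infty$ and then $y\to\infty$.
\end{proof}

The next estimate follows the pattern of Hedberg's inequality \cite{Hed}.

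\begin{lemma}\label{hedberg}
For $q>2\gamma_c$,
$$\iint V[h]^{q/2}\,\d x\,\d t\le C_q\,\sE[h]^{q(\gamma_c-1)/(2\gamma_c)}\iint|h|^{q/\gamma_c}\,\d x\,\d t .$$
\end{lemma}

\begin{proof}
Let $\sM$ be the composition of the Hardy--Littlewood maximal operators in $t$ and in $x$. By \eqref{blocks}, $k_j^2$ lies below a symmetric decreasing function with integral $C2^{j(2-1/\beta)}$. So Lemma \ref{two-bounds} gives
\begin{align*}
V[h]^{1/2}&\le C\sum_j\min\big\{2^{j\theta/2}(\sM h^2)^{1/2},\ 2^{-j\omega}\sE[h]^{1/2}\big\}\\
&\le C(\sM h^2)^{1/(2\gamma_c)}\,\sE[h]^{(\gamma_c-1)/(2\gamma_c)}.
\end{align*}
Here we used $\omega/(\omega+\theta/2)=1/\gamma_c$. The result follows because $\sM$ is bounded on $L^{q/(2\gamma_c)}$.
\end{proof}

\subsection{Proof of Theorem \ref{global}.}

\begin{proof}
We separate a small singular part from a bounded part, as in the argument of Brezis and Kato \cite{BK}. Fix $T>0$ and $q_0>4(\omega+1)/\theta$, and put $q=\gamma_cq_0$. For $M\ge1$, write $\sigma(u)=h'+h''$ with $h'=\sigma(u)\1_{\{u>M\}}$. Then
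$$0\le h'\le Cu^{\gamma_c},\qquad 0\le h''\le C_M(u\wedge1),$$
where $C$ does not depend on $M$.

For an $\eps>0$ chosen below, let $S_M$ be the first $t<\zeta\wedge T$ at which $\int_0^t\|h'_s\|_f^2\,\d s=\eps$. Put $S_M=\infty$ if there is no such time. By Lemma \ref{energy} and dominated convergence, $\P(S_M<\infty)\to0$ as $M\to\infty$.

Let $S=S_M\wedge\zeta_n\wedge T$ and $y=\E\int_0^S\!\int u^q\,\d x\,\d t$. Then $y<\infty$, because $u=u^n$ up to time $S$. On $[0,S]$,
$$u=\sG u_0+G\circledast(h'\1_{[0,S]})+G\circledast(h''\1_{[0,S]}).$$
We bound the second term by \eqref{bdg} and Lemma \ref{hedberg}, and the third by Lemma \ref{convolution}(a) and Proposition \ref{positive}. This gives
$$y\le C_{M,T}+C\eps^{q(\gamma_c-1)/(2\gamma_c)}\,y,$$
where $C$ does not depend on $M$ or $n$. Choose $\eps$ so that the coefficient of $y$ is at most $1/2$. Then $y\le2C_{M,T}$ for all $n$.

Since $\sigma(u)^{q_0}\le C(u+u^q)$, Lemma \ref{convolution}(b) now gives
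$$\E\sup_{t\le S}\|u_t\|_\infty^{q_0}\le C'_{M,T}\quad\text{for all }n .$$
On the event $\{\zeta\le T,\ S_M=\infty\}$, this supremum is at least $n^{q_0}$ for every $n$. That event therefore has probability zero. Thus $\P(\zeta\le T)\le\P(S_M<\infty)$, and we let $M\to\infty$.
\end{proof}

\section{Proofs for the explosive case.}

Fix $T>0$. Throughout this section we assume the hypotheses of Theorem \ref{explode}, and we suppose for a contradiction that
\begin{equation}\label{contra}
\zeta>T\quad\text{almost surely}.
\end{equation}
Then $u$ is almost surely bounded on $[0,T]\times\R^d$. The condition $\gamma>\gamma_c$ says that
$$\delta:=\omega-\frac{\theta}{2\gamma-2}>0 .$$

\subsection{Boxes and trials.}

For integers $k\ge0$, put $\tau_k=2^{-k/\beta}$ and $\ell_k=2^{-k/\alpha}$. A \emph{box of level $k$} is a set
$$Q=\tau_k\big(i+[0,1)\big)\times\ell_k\big(j+[0,1)^d\big),\qquad i\in\mathbb Z,\ j\in\mathbb Z^d .$$
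We write $3Q$ and $5Q$ for the concentric dilates, and use the same notation for cubes. Let $I_Q$ be the time interval of $3Q$, and let $t_Q^+$ be its right endpoint.

For a constant $H\ge1$ to be chosen, define a height and a mass at each level:
$$H_k:=H2^{k\theta/(2\gamma-2)},\qquad m_k:=H_k\tau_k^{1-\beta}\ell_k^d=H2^{-k\delta}.$$
A box $Q$ of level $k$ is \emph{heavy} for a measure $\Pi$ if $\Pi(Q)\ge m_k$. By \eqref{pi-bound},
\begin{equation}\label{heavy-high}
\text{if a box of level $k$ is heavy for $\Pi_t$, then }\sup_{r\le t}\|u_r\|_\infty\ge cH_k .
\end{equation}
Our aim is to produce heavy boxes of arbitrarily high level.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and has support in $(-\frac32,\frac32)$. For $Q$ of level $k$ with center $(\bar t,\bar x)$, put
$$\chi_Q(t,x):=\chi\Big(\frac{t-\bar t}{\tau_k}\Big)\prod_{i=1}^d\chi\Big(\frac{x_i-\bar x_i}{\ell_k}\Big),\qquad
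\psi_Q:=\chi_Q^{\,p},\qquad p:=\Big\lceil\frac{\gamma}{\gamma-1}\Big\rceil .$$
Taking a high power of a cut-off is a device from the test function method \cite{MP}. Since $\sA$ is a Markov generator and $y\mapsto y^p$ is convex on $[0,\infty)$, we have $\sA\psi_Q\ge p\chi_Q^{p-1}\sA\chi_Q$; compare \cite{CC}. By scaling, $|\sA\chi_Q|\le C2^k$. Hence
\begin{equation}\label{cutoff}
\sA\psi_Q\ge-C2^k\psi_Q^{1/\gamma}.
\end{equation}

For a box with $0<t_Q^+\le T$, define
$$Y_t:=\frac{\Pi_t(\psi_Q)}{m_k},\qquad N_t:=\frac1{m_k}\int_0^t\!\!\int\psi_Q\,\sigma(u_s)\,F(\d s\,\d x).$$
By Lemma \ref{martingale}, $Y$ is a nonnegative continuous semimartingale with local martingale part $N$. It vanishes at time $t_Q^+$. If $Q$ is heavy for $\Pi_t$, then $Y_t\ge1$.

The next lemma shows that $Y$ can lose little through its drift unless it also fluctuates strongly.

\begin{lemma}\label{drift}
For every $\eps\in(0,1]$ there is $C_\eps\in(0,\infty)$, independent of $Q$ and $H$, such that
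$$\d Y_t\ge\d N_t-\eps\,\frac{\1_{I_Q}(t)}{|I_Q|}\,\d t-C_\eps H^{2-2\gamma}\,\d\langle N\rangle_t .$$
\end{lemma}

\begin{proof}
Write $w=u/H_k$, and let $r\in(0,1]$. Our hypotheses give $s_r:=\inf_{u\ge r}\sigma(u)/u^\gamma>0$. Put
$$W_t:=\ell_k^{-d}\int\psi_Q\,w^\gamma\1_{\{w\ge r\}}\,\d x .$$
By \eqref{cutoff}, the drift of $Y$ is at least $-C\tau_k^{-1}\ell_k^{-d}\int w\psi_Q^{1/\gamma}\,\d x$. Here we used $2^kH_k/m_k=\tau_k^{-1}\ell_k^{-d}$. The inequalities $y\le r+r^{1-\gamma}y^\gamma$ and $y\le r+y^2/r$ give
$$\ell_k^{-d}\int w\psi_Q^{1/\gamma}\,\d x\le Cr\1_{I_Q}(t)+r^{1-\gamma}W_t\le Cr\1_{I_Q}(t)+r^{1-2\gamma}W_t^2 .$$

A nonnegative function $h$ supported in a cube of side $3\ell$ satisfies
\begin{equation}\label{lower-f}
\|h\|_f^2\ge c\,\ell^{-a}\|h\|_{L^1}^2 .
\end{equation}
For the Riesz kernel this is a pointwise bound on $f$, and for white noise it is the Cauchy--Schwarz inequality. Since $H_k\ge1$, we have $\sigma(u)\ge s_ru^\gamma$ on $\{w\ge r\}$. Therefore
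$$\frac{\d\langle N\rangle_t}{\d t}\ge c\,m_k^{-2}\ell_k^{-a}\big(s_rH_k^\gamma\ell_k^dW_t\big)^2
=c\,s_r^2H^{2\gamma-2}\tau_k^{-1}W_t^2 .$$
The equality uses $\tau_k^{2\beta-1}\ell_k^{-a}=2^{-k\theta}$ and $H_k^{2\gamma-2}=H^{2\gamma-2}2^{k\theta}$. Combine these bounds and take $r$ to be a small multiple of $\eps$.
\end{proof}

Let $K\ge2$. Let $\rho$ be a stopping time such that $Q$ is heavy for $\Pi_\rho$ on $\{\rho<\infty\}$. On that event $\rho<t_Q^+$. The \emph{trial} of $Q$ starts at $\rho$ and ends at
$$\rho':=\inf\{t\ge\rho:Y_t\ge K\}\wedge t_Q^+ .$$
It \emph{succeeds} if $Y_{\rho'}\ge K$. There is no trial on $\{\rho=\infty\}$.

\begin{lemma}\label{trial}
If $H$ is large enough, depending on $K$ but not on $Q$ or $\rho$, then the following holds. There is a predictable $h\ge0$, supported in $3Q$ and vanishing on $\{\rho=\infty\}$, such that $Z:=\iint h\,F(\d s\,\d x)$ satisfies
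$$2K\,\1_{\{\text{\rm success}\}}\ge\tfrac12+Z\quad\text{on }\{\rho<\infty\},\qquad \E Z^2\le36K^2\,\P(\rho<\infty).$$
\end{lemma}

\begin{proof}
Use Lemma \ref{drift} with $\eps=1/6$, and choose $H$ so that $C_\eps H^{2-2\gamma}\le1/(6K)$. Let $g(y)=y+y^2/K$. On $[0,K]$ we have $1\le g'\le3$ and $g''=2/K$. Put
$$h:=m_k^{-1}g'(Y_s)\,\psi_Q\,\sigma(u_s)\,\1_{\{\rho<s\le\rho'\}}.$$
If $Y_\rho\ge K$, the trial succeeds at once and $h=0$. Otherwise $Y$ stays in $[0,K]$ during the trial. Since $g(Y_\rho)\ge1$, It\^o's formula gives, for $\rho\le t\le\rho'$,
\begin{equation}\label{ito}
g(Y_t)\ge\frac12+\int_\rho^tg'(Y_s)\,\d N_s+\frac{\langle N\rangle_t-\langle N\rangle_\rho}{2K}.
\end{equation}
At $t=\rho'$, the left side is $2K$ on success and $0$ on failure. This proves the first claim.

The left side of \eqref{ito} never exceeds $2K$. Localising and taking expectations, we get
$$\E\big[\langle N\rangle_{\rho'}-\langle N\rangle_\rho;\ \rho<\infty\big]\le4K^2\,\P(\rho<\infty).$$
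The second claim follows because $g'\le3$.
\end{proof}

To start the construction, we use the fact that any positive mass can become large.

\begin{lemma}\label{start}
If $Y_0>0$, then $\P\big(\max_{[0,t_Q^+]}Y\ge K'\big)>0$ for every $K'>0$.
\end{lemma}

\begin{proof}
Take $\eps\in(0,1]$ with $\eps<Y_0$, and put $b=C_\eps H^{2-2\gamma}$. By Lemma \ref{drift} and It\^o's formula,
$$\exp\Big\{2b\Big(Y_t+\eps\,\frac{|I_Q\cap[0,t]|}{|I_Q|}\Big)\Big\}$$
is a local submartingale. If $Y<K'$ on $[0,t_Q^+]$ almost surely, then it is bounded, and hence a submartingale. Since $Y_{t_Q^+}=0$, this gives $e^{2bY_0}\le e^{2b\eps}$, which is false.
\end{proof}

\subsection{Offspring and correlations.}

By Lemma \ref{trial}, a trial succeeds with probability at least $1/(4K)$. The following deterministic lemma turns a success into at least $16K$ new heavy boxes. It is the only place where $\delta>0$ is used.

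\begin{lemma}\label{offspring}
There is $K_0\ge2$, independent of $H$, with the following property. Let $Q$ have level $k$, and let $K\ge K_0$. Let $\Pi$ be a measure with $\Pi(3Q)\ge Km_k$ whose heavy boxes have bounded level. Then there are at least $16K$ heavy boxes $Q'$, of level greater than $k$, such that the sets $5Q'$ are pairwise disjoint and contained in $5Q$.
\end{lemma}

\begin{proof}
Let $J$ be an integer with $2^{-J/\alpha}\le1/3$ and $2^{-J/\beta}\le1/3$. If $Q'$ has level at least $k+J$ and meets $3Q$, then $5Q'\subset5Q$. For $i\ge k+J$, let $n_i$ be the number of heavy boxes of level $i$ that meet $3Q$.

For $z\in3Q$, let $i(z)$ be the first level $i\ge k+J$ at which the box containing $z$ is not heavy. The points with $i(z)=k+J$ are covered by at most $C2^{J(\omega+1)}$ boxes, each of mass less than $m_{k+J}\le m_k$. A point with $i(z)=i+1>k+J$ lies in a non-heavy box of level $i+1$ that meets one of the $n_i$ heavy boxes of level $i$. There are at most $Cn_i$ such boxes. Hence
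$$Km_k\le C2^{J(\omega+1)}m_k+C\sum_{i\ge k+J}n_im_{i+1}
\le C_1m_k\Big(2^{J(\omega+1)}+2^{-J\delta}\max_in_i\Big),$$
where $C_1$ does not depend on $J$ or $H$.

If $K\ge K_0:=2\vee2C_12^{J(\omega+1)}$, it follows that $n_i\ge K2^{J\delta}/(2C_1)$ for some $i$. Each set $5Q'$ meets at most $9^{d+1}$ such sets of the same level. We can therefore keep a fraction $9^{-d-1}$ of these $n_i$ boxes so that their dilates are disjoint. It remains to choose $J$ with $2^{J\delta}\ge32\cdot9^{d+1}C_1$.
\end{proof}

The next lemma replaces independence. The cubes in it may have arbitrary sizes.

\begin{lemma}\label{decorrelate}
Put $\kappa=a/(2a+2d)$. Let $B_1,\dots,B_n$ be cubes such that the sets $5B_i$ are disjoint, and let $h_i\ge0$ be supported in $3B_i$. Then
$$\Big\|\sum_ih_i\Big\|_f^2\le Cn^{1-\kappa}\sum_i\|h_i\|_f^2 .$$
\end{lemma}

\begin{proof}
For white noise the $h_i$ are orthogonal, so consider the Riesz kernel. We may assume that $0<\|h_i\|_f<\infty$ for all $i$. Let $l_i$ be the side of $B_i$, and let $r_{ij}$ be the distance between the centers in the maximum norm. For $i\ne j$ we have $r_{ij}\ge\frac52(l_i+l_j)$. So the supports of $h_i$ and $h_j$ are at distance at least $\frac25r_{ij}$. By \eqref{lower-f}, if $l_i\le l_j$ then
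$$c_{ij}:=\frac{\langle h_i,h_j\rangle_f}{\|h_i\|_f\|h_j\|_f}\le C\Big(\frac{l_il_j}{r_{ij}^2}\Big)^{a/2}\le C\Big(\frac{l_i}{r_{ij}}\Big)^{a/2}.$$
Also $0\le c_{ij}\le1$ for all $i,j$.

Let $R\ge1$. For each $i$, at most $CR^d$ indices $j$ satisfy both $l_j\ge l_i$ and $r_{ij}\le Rl_i$. This is because the corresponding centers are $l_i$-separated. Therefore
$$\sum_{i,j}c_{ij}^2\le C\big(nR^d+n^2R^{-a}\big).$$
With $R=n^{1/(a+d)}$, the right side is $Cn^{2-2\kappa}$. The operator norm of $(c_{ij})$ is at most its Hilbert--Schmidt norm, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{explode}.}

\begin{proof}
Take $K=K_0$, and fix $H$ as in Lemma \ref{trial}. Let $M_0$ be a large integer, chosen below, and put $M_n=2^nM_0$. By \eqref{contra} and \eqref{heavy-high}, the heavy boxes of $\Pi_t$ have bounded level for $t\le T$. So Lemma \ref{offspring} applies to $\Pi_t$ whenever its mass condition holds.

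\emph{The first generation.} Choose a box $Q_0=[0,\tau_k)\times B$ with $3\tau_k\le T$ and $\int_Bu_0>0$. Its process $Y$ has $Y_0>0$. By Lemma \ref{start}, the event $\Omega_0$ that $Y$ reaches $K_0\vee M_0$ by time $t_{Q_0}^+$ has positive probability. Apply Lemma \ref{offspring} at the first such time, with $K_0\vee M_0$ in place of $K$. It provides $M_0$ heavy boxes whose dilates $5Q$ are disjoint and lie in $5Q_0$. These boxes form generation $0$, and they are born at that time. Outside $\Omega_0$, all generations are empty.

\emph{Later generations.} Each member $Q$ of generation $n$ starts a trial when it is born. If the trial succeeds at time $\rho'$, then $\Pi_{\rho'}(3Q)\ge Km_k$, where $k$ is the level of $Q$. Lemma \ref{offspring} then gives $\lceil16K\rceil$ children, which are born at time $\rho'$. Generation $n+1$ consists of the first $M_{n+1}$ such children in order of birth, or of all of them if there are fewer.

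We make all choices, and break all ties, by fixed enumerations of the boxes and of their finite families. Then, for each $Q$ and $n$, the time at which $Q$ enters generation $n$ is a stopping time. It is infinite if $Q$ never does so. By induction, the members of generation $n$ have level at least $n$, and their dilates $5Q$ are disjoint subsets of $5Q_0$. In particular, every trial ends by time $T$.

\emph{Survival.} Let $h_{n,Q}$ and $Z_{n,Q}$ be given by Lemma \ref{trial} for the trial of $Q$ in generation $n$. Put $Z_n=\sum_QZ_{n,Q}$. Almost surely this sum has at most $M_n$ nonzero terms.

At a fixed time $s$, only members with $s\in I_Q$ have $h_{n,Q}(s,\cdot)\ne0$. For these members, the spatial projections of the sets $5Q$ are disjoint. The isometry and Lemmas \ref{decorrelate} and \ref{trial} therefore give
\begin{align*}
\E Z_n^2&\le CM_n^{1-\kappa}\sum_Q\E Z_{n,Q}^2\\
&\le CK^2M_n^{1-\kappa}\sum_Q\P(Q\text{ is in generation }n)
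\le CK^2M_n^{2-\kappa}\,\P(\Omega_0).
\end{align*}
By Chebyshev's inequality,
$$\sum_{n\ge0}\P(Z_n<-M_n/4)\le CK^2M_0^{-\kappa}\,\P(\Omega_0),$$
where $C$ does not depend on $M_0$. Choose $M_0$ so that $CK^2M_0^{-\kappa}\le1/2$. Then the event
$$\Omega_1:=\Omega_0\cap\bigcap_{n\ge0}\{Z_n\ge-M_n/4\}$$
has probability at least $\P(\Omega_0)/2>0$.

On $\Omega_1$, suppose that generation $n$ has $M_n$ members. Summing the first inequality of Lemma \ref{trial} over them shows that the number of successes is at least
$$\frac1{2K}\Big(\frac{M_n}2+Z_n\Big)\ge\frac{M_n}{8K}.$$
So there are at least $2M_n$ children, and generation $n+1$ has $M_{n+1}$ members. By induction, every generation is nonempty on $\Omega_1$.

Thus, on $\Omega_1$, boxes of arbitrarily high level are heavy at times in $[0,T]$. Since $H_k\to\infty$, \eqref{heavy-high} shows that $u$ is unbounded on $[0,T]\times\R^d$. This contradicts \eqref{contra}.
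\end{proof}

\section{Proofs for the Volterra case.}

\begin{proof}[Proof of Theorem \ref{thm-volterra}]
In Sections 2--4, let $\R^d$ be a single point of unit mass. Take $d=a=0$, $L=0$, $p_s=1$, $F=B$ and $\|h\|_f=|h|$. Then
$$G(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad \theta=2-\frac1\beta,\qquad \omega=\frac1\beta-1 .$$
So \eqref{mild} becomes \eqref{volterra}, both $\theta$ and $\omega$ are positive, and $\gamma_c=1/(2-2\beta)$.

Only three steps change, and each becomes simpler.
\begin{itemize}
\item In Proposition \ref{positive}, take $F^\eps=B$ and omit the frequency variables. Then $\Theta_\eps=\int|\Psi_\eps^{-1}-\lambda^{-\beta}|^2\,\d y$. This is at most $Cb^{1-2\beta}$, and it tends to zero with $\eps$.
\item In Lemma \ref{energy}, take $\varphi=1$, so that $e_R=0$.
\item In Section 4, boxes are time intervals. At most one member of a generation has a nonzero integrand at any given time. Hence Lemma \ref{decorrelate} is not needed, and the bound on $\E Z_n^2$ holds with $\kappa=1$.
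\end{itemize}
All other steps apply as written.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALP} E. Abi Jaber, M. Larsson and S. Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{AMN} S. A. Asogwa, J. B. Mijena and E. Nane. Blow-up results for space-time fractional stochastic partial differential equations. \emph{Potential Anal.} 53 (2020).

\bibitem{Bez} P. Bezdek. Existence and blow-up of solutions to the fractional stochastic heat equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018).

\bibitem{BP} A. Bondi and S. Pulido. Feller's test for explosions of stochastic Volterra equations. Preprint, 2024.

\bibitem{BK} H. Brezis and T. Kato. Remarks on the Schr\"odinger operator with singular complex potentials. \emph{J. Math. Pures Appl.} 58 (1979).

\bibitem{CGS} L. Chen, Y. Guo and J. Song. Moments and asymptotics for a class of SPDEs with space-time white noise. arXiv:2206.10069.

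\bibitem{CHHH} L. Chen, G. Hu, Y. Hu and J. Huang. Space-time fractional diffusions in Gaussian noisy environment. \emph{Stochastics} 89 (2017).

\bibitem{CH} J.-H. Choi and B.-S. Han. A regularity theory for stochastic partial differential equations with a super-linear diffusion coefficient and a spatially homogeneous colored noise. \emph{Stochastic Process. Appl.} 135 (2021).

\bibitem{CC} A. C\'ordoba and D. C\'ordoba. A pointwise estimate for fractionary derivatives with applications to partial differential equations. \emph{Proc. Natl. Acad. Sci. USA} 100 (2003).

\bibitem{DKZ} G. Da Prato, S. Kwapie\'n and J. Zabczyk. Regularity of solutions of linear stochastic equations in Hilbert spaces. \emph{Stochastics} 23 (1987).

\bibitem{Dalang} R. C. Dalang. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J. Probab.} 4 (1999).

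\bibitem{FLN} M. Foondun, W. Liu and E. Nane. Some non-existence results for a class of stochastic partial differential equations. \emph{J. Differential Equations} 266 (2019).

\bibitem{FN} M. Foondun and E. Nane. Asymptotic properties of some space-time fractional stochastic equations. \emph{Math. Z.} 287 (2017).

\bibitem{Hed} L. I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{Kr} N. V. Krylov. An analytic approach to SPDEs. In \emph{Stochastic Partial Differential Equations: Six Perspectives}. Amer. Math. Soc., 1999.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{M91} C. Mueller. Long time existence for the heat equation with a noise term. \emph{Probab. Theory Related Fields} 90 (1991).

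\bibitem{Msupp} C. Mueller. On the support of solutions to the heat equation with noise. \emph{Stochastics Stochastics Rep.} 37 (1991).

\bibitem{M00} C. Mueller. The critical parameter for the heat equation with a noise term to blow up in finite time. \emph{Ann. Probab.} 28 (2000).

\bibitem{MS} C. Mueller and R. Sowers. Blowup for the heat equation with a noise term. \emph{Probab. Theory Related Fields} 97 (1993).

\bibitem{Sal} M. Salins. Solutions to the stochastic heat equation with polynomially growing multiplicative noise do not explode in the critical regime. \emph{Ann. Probab.} 53 (2025).

\bibitem{SZ} M. Salins and Y. Zhang. Nonexplosion for a large class of superlinear stochastic parabolic equations, in arbitrary spatial dimension. Preprint, 2025.

\bibitem{Shiga} T. Shiga. Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. \emph{Canad. J. Math.} 46 (1994).

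\bibitem{Walsh} J. B. Walsh. An introduction to stochastic partial differential equations. \emph{Lecture Notes in Math.} 1180. Springer, 1986.

\end{thebibliography}

\end{document}
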